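\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}

\title{High moments and large values of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For $k>0$ let
$$
M_k(T)=\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}\,dt .
$$
Keating and Snaith \cite{KS} conjectured that $M_k(T)\sim C_kT(\log T)^{k^2}$, with an explicit constant $C_k$ which decays roughly like $e^{-k^2\log k}$. Lower bounds of this order in $T$ are known for every $k$ (see \cite{RS}, \cite{HS}), and upper bounds for $k\le 2$ (see \cite{HRS}). Assuming the Riemann Hypothesis, Soundararajan \cite{S} proved that $M_k(T)\ll_{k,\epsilon}T(\log T)^{k^2+\epsilon}$, and Harper \cite{H} removed the $\epsilon$. Harper's constant has size $\exp(e^{O(k)})$, and Tao \cite{T} has optimized the argument to reach $\exp(e^{18.63k})$. We reduce $18.63$ to $\log 4=1.386\ldots$, and place no restriction on the size of $k$. Throughout we write
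$$
E(k)=\frac{4^k}{k+1},\qquad \ell=\log\log T .
$$
The letters $C$ and $c$ denote positive absolute constants, not always the same, and ``large'' means larger than an absolute constant.

\begin{corA}
Assume RH. For all large $T$ and all $k>0$,
$$
M_k(T)\le e^{CE(k)}\,T(\log T)^{k^2}.
$$
In particular $M_k(T)\le T(\log T)^{k^2+o(1)}$ uniformly for $4^k\le\log\log T$.
\end{corA}

As in \cite{S}, we approach the moments through the sets
$$
\cS(T,V)=\{t\in[T,2T]:\ \log|\zeta(\tfrac12+it)|\ge V\}.
$$
Selberg's central limit theorem suggests that
\begin{equation}\label{gauss}
\meas\cS(T,V)\ll T\frac{\sqrt\ell}{V}\exp\Big(-\frac{V^2}{\ell}\Big)
\end{equation}
in a wide range of $V$. The main theorem of \cite{S} gives, on RH, the exponent $-(1+o(1))V^2/\ell$ when $V/\sqrt\ell\to\infty$ and $V=o(\ell\log\ell)$, and the bound $\ll T\exp(-\frac1{33}V\log V)$ when $V>\frac12\ell\log\ell$. For $V\sim k\ell$ with $k$ fixed, \eqref{gauss} was later proved by Arguin and Bailey \cite{AB} when $k<2$, and on RH by Arguin, Bailey and Roberts \cite{ABR} for every $k$, with a constant $\exp(e^{O(k)})$. A matching lower bound for fixed $k$ is in \cite{AC}, and an asymptotic formula for $V=o(\ell)$ is in \cite{CLT}. We obtain the following bounds, which cover all $V>0$.

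\begin{corB}
Assume RH. Let $T$ be large, and put $V_0=\ell\log\ell/\log4$. If $0<V\le V_0$ then
$$
\meas\cS(T,V)\le T\frac{\sqrt\ell}{V}\exp\Big(-\frac{V^2}{\ell}+CE\Big(\frac V\ell\Big)\Big)
\ll T\frac{\sqrt\ell}{V}\exp\Big(-\frac{V^2}{\ell}\Big(1-\frac{C}{(\log\ell)^3}\Big)\Big).
$$
If $V_0<V\le\ell(\log\ell)^2$ then
$$
\meas\cS(T,V)\le T\exp\Big(-\frac{V_0(2V-V_0)}{\ell}+\frac{C\ell}{\log\ell}\Big).
$$
If $V>\ell(\log\ell)^2$ then
$$
\meas\cS(T,V)\le T\Big(\frac{C}{V\log V}\Big)^{V/\log2}.
$$
\end{corB}

Thus the Gaussian exponent persists up to $V_0$. In the far tail the constant $\frac1{33}$ becomes $1/\log2=1.442\ldots$, with a further saving of $(\log V)^{-V/\log 2}$. Both corollaries come from one inequality. It also holds in short intervals, where the method of \cite{S} was applied by Ivi\'c \cite{I}.

\begin{theorem}\label{main}
Assume RH. For all large $T$, all real $V$ and all $k>0$,
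$$
\meas\cS(T,V)\le\frac{T}{k\sqrt{\log\log T}}\exp\big(k^2\log\log T-2kV+CE(k)\big).
$$
More generally, if $0<\theta\le1$ and $H=T^\theta$ is large, then
$$
\meas\big(\cS(T,V)\cap[T,T+H]\big)\le\frac{H}{k\sqrt{\log\log H}}\exp\big(k^2\log\log H-2kV+CE(k/\theta)\big).
$$
\end{theorem}

One would like to replace $E(k)$ by a constant, and so prove \eqref{gauss} with $V/\ell\to\infty$. We have not done this. Our second theorem shows that, in the random matrix model, the two ingredients of the proof (RH and the mean value theorem for Dirichlet polynomials) can give nothing better than our bounds, apart from the value of $C$.

In this model $\log T$ is replaced by $N$, and $\zeta(\frac12+it)$ by $Z(U)=\det(I-U)$ with $U\in U(N)$, so that the analogue of RH is automatic. Sums over primes become the traces $p_j(U)=\operatorname{Tr}U^j$. Call a polynomial $F$ in the $p_j$ and $\overline{p_j}$ \emph{short} if there are $a,b$ with $a+b\le N$ such that each monomial $\prod p_j^{a_j}\overline{p_j}^{\,b_j}$ of $F$ has $\sum ja_j\le a$ and $\sum jb_j\le b$. These correspond to the polynomials in Lemma \ref{mvt} below. Writing $dU$ for Haar measure, call a probability measure $\mu$ on $U(N)$ \emph{admissible} if
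$$
\frac12\int|F|^2\,dU\le\int|F|^2\,d\mu\le2\int|F|^2\,dU\qquad\text{for every short }F.
$$

\begin{theorem}\label{model}
If $V$ is large and $N\ge3V^2$, there is an admissible $\mu$ with
$$
\mu\{U:\ \log|Z(U)|\ge V\}\ge\Big(\frac{c}{V\log V}\Big)^{V/\log2}.
$$
If $k$ is a large integer and $N\ge16^k$, there is an admissible $\mu$ with
$\int|Z|^{2k}d\mu\ge e^{cE(k)}N^{k^2}$.
\end{theorem}

This is a statement about a method, in the spirit of the work of Lagarias and Rodgers \cite{LR} on the Alternative Hypothesis. It does not rule out arguments using other information, such as invariance under translation, exact correlations, or arithmetic. Indeed, the sparseness of smooth numbers lets us go further at the top of the range. Recall that on RH Chandee and Soundararajan \cite{CS} proved $\log|\zeta(\frac12+it)|\le(\frac{\log2}2+o(1))\log t/\log\log t$.

\begin{theorem}\label{top}
Assume RH. Fix $0<\alpha<\frac12$, and let $V=\alpha(\log2)\log T/\log\log T$. Then $\meas\cS(T,V)\le T^{1-f(\alpha)+o(1)}$, where
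$$
f(\alpha)=\min\Big(\frac{2\alpha(1+\alpha)}{2+\alpha+\alpha^2},\ \frac{4\alpha}{3+2\alpha}\Big)>\alpha .
$$
\end{theorem}

For comparison, Corollary B gives $T^{1-\alpha+o(1)}$ here.

We start from the version of Soundararajan's inequality due to Carneiro and Milinovich \cite[Theorem 1]{CM}, who suggested that it could be useful for large values. On RH, for $t\ge10$ and $2\le x\le t$,
\begin{equation}\label{CM}
\log|\zeta(\tfrac12+it)|\le\re\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{\frac12+it}\log n}\,w\Big(\frac{\log n}{\log x}\Big)+\log2\,\frac{\log t}{\log x}+O(1),
\end{equation}
where
$$
w(u)=u\int_0^\infty\frac{\sinh(2(1-u)y)}{\cosh^2y}\,dy .
$$
Following Harper \cite{H}, we split the primes into blocks, let $x$ depend on which blocks are large, and truncate exponential series on the other blocks (for the last device see also \cite{R}).

The new feature is the choice of the blocks and of their permitted sizes. Taking $x=T^{1/L}$ in \eqref{CM} costs a factor $4^{kL}$ in the $2k$-th moment. We use blocks so thin that $\sum1/p\asymp1/\log L$ on each block near $x$. Since $w(1)=0$, the last of these may be as large as $L$ before they do any harm. Spending almost all of the mean value theorem on a single block, we find that it has size $L$ with frequency at most $(C/(L\log L))^L$. The maximum over $L$ of $4^{kL}(C/(L\log L))^L$ is $e^{O(E(k))}$.

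To state this precisely, let $H=T^\theta$ be as in Theorem \ref{main}. For integers $j,\nu\ge1$ put
$$
L_j=e^{\sqrt j},\qquad x_j=H^{1/L_j},\qquad \nu^*=\nu+\lceil4\sqrt\nu\,\rceil,\qquad S_j(t,y)=\sum_{x_{j+1}<p\le y}\frac1{p^{\frac12+it}} .
$$
We measure the size of the $j$-th block by the average
$$
B_j(t)=\frac12|S_j(t,x_j)|+\frac1{2\log(x_j/x_{j+1})}\int_{x_{j+1}}^{x_j}|S_j(t,y)|\frac{dy}y .
$$
For $j\ge\nu^*$ we set
$$
R_{\nu,j}(t)=\re\sum_{x_{j+1}<p\le x_j}\Big(\frac{w(\log p/\log x_\nu)}{p^{\frac12+it}}+\frac1{2p^{1+2it}}\Big),\qquad R_\nu(t)=\sum_{j\ge\nu^*}R_{\nu,j}(t).
$$
Finally, let $\nu_1$ be the least integer with $x_{\nu_1}\le\log H$.

\begin{prop}
Assume RH. Let $H$ be large, let $\nu_0$ be an integer with $1\le\nu_0\le\nu_1$, and let $t\in[T,2T]$. There is an integer $\nu\in[\nu_0,\nu_1]$ such that, with absolute implied constants,
\begin{itemize}
\item[(i)] $\log|\zeta(\frac12+it)|\le R_\nu(t)+\theta^{-1}L_\nu\log2+O(L_\nu/\sqrt\nu)$;
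\item[(ii)] $R_{\nu,j}(t)\ll L_j^{3/4}$ for all $j\ge\nu^*$;
\item[(iii)] either $\nu=\nu_0$, or $B_j(t)\ge\frac12L_\nu e^{-(j-\nu)/16}$ for some $j$ with $\nu-1\le j<\nu^*$.
\end{itemize}
\end{prop}

The Proposition is proved in \S2, and the three theorems in \S\S3--5. We first dispose of the corollaries.

\begin{proof}[Proof of Corollaries A and B]
We have $M_k(T)=2k\int_{-\infty}^\infty e^{2kV}\meas\cS(T,V)\,dV$. The range $V\le k\ell/2$ contributes at most $Te^{k^2\ell}$. For $k\ell/2<V\le(k+1)\ell$ use Theorem \ref{main} with $V/\ell$ in place of $k$, and for larger $V$ use it with $k+1$ in place of $k$. Since $E$ is increasing and $E(k+1)\le4E(k)$, these ranges contribute
$$
\ll Te^{CE(k)}\Big(\frac{e^{k^2\ell}}{\sqrt\ell}\int_{-\infty}^\infty e^{-(V-k\ell)^2/\ell}dV+e^{(k+1)^2\ell}\int_{(k+1)\ell}^\infty e^{-2V}dV\Big)\ll Te^{CE(k)+k^2\ell}.
$$
This proves Corollary A.

In the first range of Corollary B take $k=V/\ell$. For the second inequality there, note that $E(k)\ll1$ for $k\le1$, and $4^k/k^3\ll\ell/(\log\ell)^3$ for $1\le k\le V_0/\ell$. In the second range take $k=V_0/\ell$, so that $4^k=\ell$. In the third take $4^k=V\log V$, so that $e^{-2kV}=(V\log V)^{-V/\log2}$, while $E(k)\ll V$ and $k^2\ell\ll\ell(\log V)^2\ll V$.
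\end{proof}

\section{Proof of the main Proposition}

The integrand defining $w(u)$ differs from $2e^{-2uy}$ by a function which, together with its derivative in $u$, is $O((1+y)e^{-2y})$ for $0\le u\le1$. Hence $w$ extends to a continuously differentiable function on $[0,1]$, with $w(0)=1$ and $w(1)=0$.

We have $L_{j+1}\le2L_j$, so the sum of $1/p$ over any block $(x_{j+1},x_j]$ is $O(1)$. It also follows that
$$
\frac{\log H}{\log\log H}\le L_{\nu_1}\le\frac{2\log H}{\log\log H}.
$$
Since $L_{\nu^*}\le e^3L_\nu$, we deduce that
\begin{equation}\label{sizes}
\log x_{\nu^*}\asymp\log x_\nu\ge\tfrac12\log\log H\ge\tfrac12\sqrt\nu\qquad(\nu\le\nu_1).
\end{equation}

Call $\nu$ \emph{good} if
\begin{equation}\label{good}
B_j(t)\le\max\big(L_j^{3/4},\ L_\nu e^{-(j-\nu)/16}\big)\qquad\text{for all }j\ge\nu .
\end{equation}
When $j\ge\nu^*$ the maximum equals $L_j^{3/4}$, because $L_\nu e^{-\sqrt\nu/4}=L_\nu^{3/4}$. For $j\ge\nu_1$ we have trivially $B_j(t)\le2\sqrt{\log H}\le L_j^{3/4}$, so $\nu_1$ is good. Let $\nu$ be the least good integer in $[\nu_0,\nu_1]$.

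If $\nu>\nu_0$ then $\nu-1$ is not good, so for some $j\ge\nu-1$ the number $B_j(t)$ exceeds both $L_j^{3/4}$ and $L_{\nu-1}e^{-(j-\nu+1)/16}$. As $\nu$ is good, the first of these inequalities forces $j<\nu^*$. The second then gives (iii), since $L_{\nu-1}e^{-1/16}\ge L_\nu/2$.

Let $j\ge\nu$. On the $j$-th block, $\log p/\log x_\nu$ lies between $L_\nu/L_{j+1}$ and $L_\nu/L_j$. Since $w(u)\ll1-u$ and $w'(u)\ll1$, partial summation gives
\begin{equation}\label{ps}
\sum_{x_{j+1}<p\le x_j}\frac{w(\log p/\log x_\nu)}{p^{\frac12+it}}\ll\Big(1-\frac{L_\nu}{L_{j+1}}\Big)B_j(t)\le\min\Big(1,\frac{j+1-\nu}{\sqrt\nu}\Big)B_j(t).
\end{equation}
Together with \eqref{good}, this proves (ii).

Now take $x=x_\nu$ in \eqref{CM}. We have $\log t/\log x_\nu=L_\nu/\theta+O(1)$. Cubes and higher powers of primes contribute $O(1)$. Since $w(u)=1+O(u)$, by \eqref{sizes} the squares contribute $\frac12\re\sum_{p\le x_{\nu^*}}p^{-1-2it}+O(1)$. Thus the squares and the primes $p\le x_{\nu^*}$ together give $R_\nu(t)+O(1)$. By \eqref{good} and \eqref{ps}, the primes in $(x_{\nu^*},x_\nu]$ contribute
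$$
\ll\sum_{0\le r<4\sqrt\nu}\frac{r+1}{\sqrt\nu}\big(L_\nu e^{-r/16}+L_\nu^{3/4}\big)\ll\frac{L_\nu}{\sqrt\nu}.
$$
This proves (i). \qed

\section{Proof of Theorem \ref{main}}

We prove the second inequality, the first being the case $\theta=1$. Put $\kappa=k/\theta$ and $\nu_0=\max(\lceil\kappa^2\rceil,C_0)$, where $C_0$ is a large absolute integer. Then $L_{\nu_0}\asymp e^\kappa$.

If $\nu_0>\nu_1$ then $\log H\ll(\kappa+1)e^\kappa$. Since $|\zeta(\frac12+it)|\le T$ on $[T,2T]$, the measure in question is at most $H\exp(2\kappa\log H-2kV)$. This suffices, as $2\kappa\log H+\log(k\sqrt{\log\log H})\le CE(\kappa)$.

So we may suppose that $\nu_0\le\nu_1$. For $\nu_0\le\nu\le\nu_1$ we abbreviate
$$
L=L_\nu,\qquad\lambda=\log L=\sqrt\nu ,
$$
and note that $\lambda$ is large and $k\le\kappa\le\lambda$.

Let the $X(p)$ be independent and uniformly distributed on the unit circle, and extend $X$ completely multiplicatively. We say that a polynomial $F$ in the $X(p)$ and $\overline{X(p)}$ has \emph{length at most} $Y$ if there are $M,N$ with $MN\le Y$ such that $F$ is a linear combination of the $X(m)\overline{X(n)}$ with $m\le M$ and $n\le N$. Bounds for lengths multiply when polynomials are multiplied. We write $F(t)$ for the value of $F$ at $X(p)=p^{-it}$, and $R_{\nu,j}$ and $S_j(y)$ for the polynomials whose values are $R_{\nu,j}(t)$ and $S_j(t,y)$.

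\begin{lemma}\label{mvt}
If $F$ has length at most $H$, then $\int_T^{T+H}|F(t)|^2dt\ll H\,\EE|F|^2$.
\end{lemma}

\begin{proof}
Collect terms so that $(m,n)=1$. The variables $X(m)\overline{X(n)}$ are then orthonormal, and the frequencies $\log(m/n)$ are at least $1/(MN)\ge1/H$ apart. By \cite{MV}, a sum $\sum a_re^{i\omega_rt}$ with $\delta$-separated frequencies has square integral $(H+O(1/\delta))\sum|a_r|^2$ over any interval of length $H$. The lemma follows.
\end{proof}

The next lemma confines $R_\nu$ to a unit interval at almost no cost in length. It supplies the factor $1/\sqrt{\log\log H}$, and takes the place of the barrier arguments in \cite{AB} and \cite{ABR}.

\begin{lemma}\label{window}
For each real $u$ there is a polynomial $G_u$, involving only primes $p\le x_{\nu^*}$ and of length at most $H^{1/\lambda}$, with the following properties. If $t$ satisfies {\rm(ii)} of the Proposition and $u\le R_\nu(t)\le u+1$, then $|G_u(t)|\ge e^{ku}$. Moreover
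$$
\EE|G_u|^2\le\frac{(\log H)^{k^2}}{\sqrt{\log\log H}}\,e^{O(\lambda^3)} .
$$
\end{lemma}

\begin{proof}
Let $D_j=\lfloor L_j^{4/5}\rfloor$ and $e_j(z)=\sum_{0\le r\le D_j}z^r/r!$, so that
\begin{equation}\label{taylor}
|e_j(z)|\le e^{|z|},\qquad|e^z-e_j(z)|\le e^{-D_j}\sum_{r\ge0}\frac{(e|z|)^r}{r!}\le e^{3|z|-D_j}.
\end{equation}
Define
$$
G_u=\int_{-1}^1e^{-i\xi u}\prod_{j\ge\nu^*}e_j\big((k+i\xi)R_{\nu,j}\big)\,d\xi .
$$
All but finitely many factors equal $1$. The length is at most $\prod_{j\ge\nu}x_j^{4D_j}$, which is at most $H^{1/\lambda}$ because $4\sum_{j\ge\nu}L_j^{-1/5}\le1/\sqrt\nu$ for large $\nu$.

If (ii) holds then $(k+i\xi)R_{\nu,j}(t)\ll\sqrt jL_j^{3/4}$, so this quantity has modulus at most $D_j/8$. By \eqref{taylor}, the $j$-th factor equals $\exp((k+i\xi)R_{\nu,j}(t))$ with relative error at most $e^{-D_j/2}$. Hence the product equals $\exp((k+i\xi)R_\nu(t))$ with relative error at most $\frac14$. For $0\le v\le1$ we have $\int_{-1}^1e^{i\xi v}d\xi\ge2\sin1>\frac32$, and the first property follows.

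For the second, put $K=k+1$, $w_p=w(\log p/\log x_\nu)$, and $Y_p=\re\big(w_pX(p)/\sqrt p+X(p)^2/(2p)\big)$. Then $Y_p\ll p^{-1/2}$, $\EE Y_p=0$, and $\EE Y_p^2=w_p^2/(2p)+O(p^{-2})$. For complex $s$ with $|s|\le4K$ we have
\begin{equation}\label{mgf}
|\EE e^{sY_p}|\le\exp\Big(\frac{\re(s^2)\,w_p^2}{4p}+O\Big(\frac{K^3}{p^{3/2}}\Big)\Big).
\end{equation}
Indeed, for $p>CK^2$ this follows from Taylor's theorem, while for smaller $p$ both $|sY_p|$ and $|s|^2/p$ are $O(K^3p^{-3/2})$.

Let $v_j=\sum_{x_{j+1}<p\le x_j}w_p^2/p$, so that $v_j\ll1$. Take $\xi,\xi'\in[-1,1]$ and put $\eta=\xi-\xi'$. By \eqref{taylor},
$$
\EE\Big(e_j\big((k+i\xi)R_{\nu,j}\big)\,e_j\big((k-i\xi')R_{\nu,j}\big)\Big)=\EE e^{(2k+i\eta)R_{\nu,j}}+O\big(e^{-D_j}\EE e^{4K|R_{\nu,j}|}\big).
$$
By \eqref{mgf} the error term is $\ll e^{-D_j+O(K^3)}\ll e^{-D_j/2}$, since $K\le2\sqrt j$. As $(k^2-\eta^2/4)v_j$ is bounded below, \eqref{mgf} shows that the left side has modulus at most
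$$
\exp\Big(\Big(k^2-\frac{\eta^2}4\Big)v_j+O\Big(K^3\sum_{x_{j+1}<p\le x_j}p^{-3/2}+e^{-D_j/2}\Big)\Big).
$$
The blocks are independent, and $\sum_{j\ge\nu^*}v_j=\log\log x_{\nu^*}+O(1)=\log\log H+O(\lambda)$. Therefore
$$
\EE|G_u|^2\le e^{O(\lambda^3)}\int_{-1}^1\int_{-1}^1(\log H)^{k^2-(\xi-\xi')^2/4}\,d\xi\,d\xi',
$$
which gives the stated bound.
\end{proof}

The rest of the available length is spent on the block in (iii).

\begin{lemma}\label{block}
Let $\nu>\nu_0$ and $\nu-1\le j<\nu^*$. Put $m_j=\lfloor L_j(1-1/\lambda)\rfloor$ and $\tau_j=\frac12Le^{-(j-\nu)/16}$. For $y\le x_j$ the polynomial $S_j(y)^{m_j}$ has length at most $H^{1-1/\lambda}$, and
$$
\tau_j^{-2m_j}\,\EE|S_j(y)|^{2m_j}\le\Big(\frac C{L\lambda}\Big)^L .
$$
\end{lemma}

\begin{proof}
The claim about the length is clear. Write $m=m_j$ and $r=j-\nu$, so that $-1\le r<4\lambda$ and $m\le e^2L$. By Mertens' theorem and \eqref{sizes},
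$$
\sum_{x_{j+1}<p\le x_j}\frac1p=\sqrt{j+1}-\sqrt j+O\Big(\frac1{\log x_{\nu^*}}\Big)\ll\frac1\lambda .
$$
An integer is an ordered product of $m$ primes in at most $m!$ ways, so $\EE|S_j(y)|^{2m}\le m!(C/\lambda)^m$. The quantity to be estimated is thus at most
$$
\Big(\frac{Ce^{r/8}}{L\lambda}\Big)^m=\exp\Big(-m\Big(\lambda+\log\lambda-\frac r8\Big)+O(L)\Big).
$$
For $r\ge0$ we have $\sqrt j-\sqrt\nu\ge r/(3\lambda)$, so in all cases $m\ge L(1+r/(3\lambda)-O(1/\lambda))$. Since $\lambda-r/8>0$, it follows that
$$
m\Big(\lambda+\log\lambda-\frac r8\Big)\ge L\Big(\lambda+\log\lambda+\frac r{24}\Big(5-\frac r\lambda\Big)-O(1)\Big)\ge L\log(L\lambda)-O(L).\qedhere
$$
\end{proof}

Let $\mathcal T_\nu$ be the set of $t\in\cS(T,V)\cap[T,T+H]$ for which (i)--(iii) hold with the given $\nu$. By the Proposition these sets cover $\cS(T,V)\cap[T,T+H]$. On $\mathcal T_\nu$ we have
$$
R_\nu(t)\ge u_0:=V-\theta^{-1}L\log2-CL/\lambda .
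$$
Let $u$ run over $u_0,u_0+1,u_0+2,\ldots$. Lemma \ref{window} gives $\sum_ue^{-2ku}|G_u(t)|^2\ge1$ on $\mathcal T_\nu$. Since $k\le\lambda$, it also gives
$$
\sum_ue^{-2ku}\,\EE|G_u|^2\le\frac{k+1}{k}\,e^{-2ku_0}\frac{(\log H)^{k^2}e^{O(\lambda^3)}}{\sqrt{\log\log H}}\le\Omega\,(C4^\kappa)^L,
\quad\text{where}\quad\Omega=\frac{(\log H)^{k^2}e^{-2kV}}{k\sqrt{\log\log H}} .
$$
For $\nu=\nu_0$, Lemma \ref{mvt} now yields
\begin{equation}\label{base}
\meas\mathcal T_{\nu_0}\le H\Omega\exp\big(C(\kappa+1)e^\kappa\big)\le H\Omega\,e^{CE(\kappa)} .
\end{equation}

For $\nu>\nu_0$ we use (iii) as well, and obtain
$$
\meas\mathcal T_\nu\le\sum_{\nu-1\le j<\nu^*}\sum_ue^{-2ku}\int_T^{T+H}|G_u(t)|^2\Big(\frac{B_j(t)}{\tau_j}\Big)^{2m_j}dt .
$$
Here $B_j(t)$ is the mean of $|S_j(t,y)|$ against a probability measure in $y$, so $B_j(t)^{2m_j}$ is at most the mean of $|S_j(t,y)|^{2m_j}$. The polynomial $G_uS_j(y)^{m_j}$ has length at most $H$, and its two factors involve disjoint sets of primes. There are $O(\lambda)$ values of $j$, so Lemmas \ref{mvt} and \ref{block} give
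$$
\meas\mathcal T_\nu\le H\Omega\Big(\frac{C4^\kappa}{L\lambda}\Big)^L .
$$
Now $\lambda\ge(\kappa+1)/2$, and $(ez/L)^L\le e^z$ for all $z>0$. Hence
\begin{equation}\label{rest}
\meas\mathcal T_\nu\le H\Omega\exp\big(CE(\kappa)-L_\nu\big).
\end{equation}
Since $\sum_\nu e^{-L_\nu}$ converges, Theorem \ref{main} follows from \eqref{base} and \eqref{rest}. \qed

\section{Proof of Theorem \ref{model}}

We take a Haar distributed matrix and, with a small probability, gather its eigenvalues near $1$ into equally spaced clusters of about $L$ each. This multiplies $|Z|$ by about $2^L$, but hardly changes the traces $p_j$ with $j$ somewhat below $N/L$. The first lemma says how often such a change can be made.

\begin{lemma}\label{shift}
Let $A,\beta>0$. Let $U\mapsto U'$ be a measurable map from $\mathcal G\subset U(N)$ to $U(N)$ such that
\begin{equation}\label{energy}
\sum_{j\le N}\frac{|p_j(U')-p_j(U)|^2}{j(e^{\beta j/N}-1)}\le A\qquad(U\in\mathcal G).
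\end{equation}
Then $\int_{\mathcal G}|F(U')|^2dU\le e^{\beta+2A}\int|F(U)|^2dU$ for every short $F$.
\end{lemma}

\begin{proof}
Write $p_j=\sqrt{j/2}\,(z_{2j-1}+iz_{2j})$, and regard $F$ as a polynomial in $z\in\mathbb R^{2N}$. Give $z_{2j-1}$ and $z_{2j}$ the weight $j$, and put $a_{2j-1}=a_{2j}=e^{\beta j/N}-1$. Every monomial of $F$ has weight at most $N$, and every derivative $\partial^\gamma F$ is short.

By the theorem of Diaconis and Shahshahani (see \cite[Theorem 2.1]{DE}), a monomial of weight at most $N$ in the $p_j$, and at most $N$ in the $\overline{p_j}$, has the same mean under Haar measure as when $z$ is a standard Gaussian vector. So the Haar mean square of a short polynomial equals its Gaussian mean square.

By Taylor's formula and Cauchy's inequality, in multi-index notation,
$$
|F(z')|^2\le\Big(\sum_\gamma\frac{a^\gamma}{\gamma!}|\partial^\gamma F(z)|^2\Big)\exp\Big(\sum_{n\le2N}\frac{(z_n'-z_n)^2}{a_n}\Big).
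$$
If $z$ and $z'$ correspond to $U$ and $U'$, the second factor is at most $e^{2A}$. Expand $F=\sum_\rho c_\rho h_\rho$ in orthonormal Hermite polynomials; only multi-indices $\rho$ of weight at most $N$ occur. The Gaussian mean of the first factor is
$$
\sum_\rho|c_\rho|^2\sum_\gamma\binom\rho\gamma a^\gamma=\sum_\rho|c_\rho|^2\prod_n(1+a_n)^{\rho_n}\le e^\beta\sum_\rho|c_\rho|^2 .\qedhere
$$
\end{proof}

Now let $L$ be a large real number, let $\lambda=\log L$ and $W=L^{1/10}$, and suppose that $N\ge L^2$. Write the eigenvalues of $U$ as $e^{2\pi iLy/N}$ with $-N/(2L)<y\le N/(2L)$. Let $n(y)$ be the counting function of these points $y$, normalized by $n(0)=0$, and put $\Delta(y)=n(y)-Ly$. Let $\mathcal G$ be the set of $U$ with $Z(U)\ne0$ and
\begin{equation}\label{regular}
|\Delta(W)|+|\Delta(-W)|+\int_{-W}^W\frac{|\Delta(y)|}{|y|}dy+\frac1W\int_{-W}^W\Delta(y)^2dy\le W .
\end{equation}

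\begin{lemma}\label{typical}
For integers $0\le k\le\lambda$ we have $\int_{\mathcal G}|Z|^{2k}dU\ge\frac9{10}\int|Z|^{2k}dU$.
\end{lemma}

\begin{proof}
Consider the probability measure proportional to $|Z|^{2k}dU$. By Weyl's formula, the eigenvalues form a determinantal process. Its kernel $K$ is the orthogonal projection onto the span of the functions $(1-z)^kz^j$, $0\le j<N$, on the unit circle. Thus $K=K_0-K_1$, where $K_0$ projects onto the polynomials of degree less than $N+k$, and $K_1$ is a projection of rank $k$. It follows that $\EE\Delta(y)\ll k$ and $\EE|\Delta(y)|\le3L|y|$.

The variance of the number of points in an arc $I$ is $\iint_{I\times I^c}|K|^2\le2\iint_{I\times I^c}|K_0|^2+2k$. For $|y|\le W$, the usual bound for the Dirichlet kernel $K_0$ therefore shows that $\Delta(y)$ has variance $\ll\log(LW)+k$. Hence $\EE\Delta(y)^2\ll\lambda^2$, and the left side of \eqref{regular} has mean $O(\lambda^2)$. Markov's inequality completes the proof.
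\end{proof}

\begin{lemma}\label{cluster}
There is a measurable map $U\mapsto U'$ on $\mathcal G$ such that
$$
\log|Z(U')|=\log|Z(U)|+L\log2+O(L/\lambda),
$$
and such that \eqref{energy} holds with $\beta=L\log(L\lambda)$ and $A\ll L$.
\end{lemma}

\begin{proof}
Fix an even Schwartz function $\phi$ with $0\le\phi\le\phi(0)=1$, whose Fourier transform $\hat\phi(\xi)=\int\phi(y)e^{-2\pi i\xi y}dy$ is supported in $[-1,1]$. Consider the even signed measure
$$
\sigma=\phi\Big(\frac y\lambda\Big)\Big(\sum_{m\in\mathbb Z}\delta_{m+\frac12}-dy\Big).
$$
By Poisson summation,
\begin{equation}\label{sigmahat}
\hat\sigma(\xi)=\lambda\sum_{m\ne0}(-1)^m\hat\phi(\lambda(\xi-m)).
\end{equation}
In particular $\sigma$ has total mass $0$. For $\epsilon>0$ we have $\log|1+iy/\epsilon|=\int_0^\infty(1-\cos2\pi\xi y)e^{-2\pi\epsilon\xi}d\xi/\xi$, and so
$$
\int\log|\epsilon+iy|\,d\sigma(y)=-\int_0^\infty\hat\sigma(\xi)e^{-2\pi\epsilon\xi}\frac{d\xi}\xi=\sum_{m\ge1}(-1)^{m-1}\Big(\frac{e^{-2\pi\epsilon m}}m+O\Big(\frac1{\lambda m^2}\Big)\Big).
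$$
Put $g(y)=\sigma((-\infty,y])$. Then $g(0)=0$, the function $y+g(y)$ is non-decreasing, and $|y+g(y)|\le|y|$ for $|y|<\frac12$. The rapid decay of $\phi$ gives $Lg(y)\ll y^{-2}$ for $|y|\ge W$. Letting $\epsilon\to0$ above and integrating by parts, we find that
\begin{equation}\label{logtwo}
-\int_{-\infty}^\infty g(y)\frac{dy}y=\log2+O(1/\lambda).
\end{equation}

For $|y|<W$ define $n'(y)$ by rounding $L(y+g(y))$ towards $0$, and then taking the nearest point of $[n(-W),n(W)]$. For other $y$ let $n'(y)=n(y)$. Apart from its values at jumps, $n'$ is the counting function of $N$ points, none of them at $0$. Let $U'$ be the diagonal matrix with the corresponding eigenvalues.

Extend $n'-n$ by zero to $\mathbb R$, and write $n'-n=Lg+r$. By \eqref{regular}, the two steps defining $n'$ change $L(y+g(y))$ by $O(W)$, and both move it towards $0$. Hence
$$
|r(y)|\le|\Delta(y)|+O(\min(W,L|y|))\quad(|y|<W),\qquad r(y)\ll y^{-2}\quad(|y|\ge W).
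$$
Put $\xi_j=jL/N$. Using \eqref{regular} again, and applying Parseval's identity to the periodization of $r$ with period $N/L$, we get
\begin{equation}\label{rem}
\int_{-\infty}^\infty\frac{|r(y)|}{|y|}dy\ll W\lambda,\qquad\sum_{j\in\mathbb Z}|\hat r(\xi_j)|^2\ll\frac NLW^3 .
\end{equation}

Since $n'-n$ is $O(LW)$, and vanishes near $0$ and outside $[-W,W]$, integration by parts gives
$$
\log\Big|\frac{Z(U')}{Z(U)}\Big|=-\int(n'-n)(y)\frac{\pi L}N\cot\Big(\frac{\pi Ly}N\Big)dy=-\int(n'-n)(y)\frac{dy}y+O(1).
$$
The first assertion now follows from \eqref{logtwo} and \eqref{rem}.

Similarly $p_j(U')-p_j(U)=L\hat\sigma(\xi_j)-2\pi i\xi_j\hat r(-\xi_j)$. As $e^{\beta j/N}-1\ge\beta j/N$, the second term contributes $\ll L^2(N\beta)^{-1}\sum_j|\hat r(\xi_j)|^2\ll W^3$ to the sum in \eqref{energy}. By \eqref{sigmahat}, the first term is $O(L\lambda)$, and vanishes unless $|\xi_j-m|\le1/\lambda$ for some integer $m\ge1$. For each $m$ there are $O(N/(L\lambda))$ such $j$, and they satisfy $j\gg N/L$ and $e^{\beta j/N}-1=(L\lambda)^{\xi_j}-1\gg(L\lambda)^m$. So the first term contributes $\ll\sum_{m\ge1}L^2\lambda(L\lambda)^{-m}\ll L$.
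\end{proof}

By Lemmas \ref{shift} and \ref{cluster}, there is an absolute constant $C_1\ge1$ such that $\varepsilon=(C_1L\lambda)^{-L}$ satisfies $\varepsilon\int_{\mathcal G}|F(U')|^2dU\le\int|F|^2dU$ for all short $F$. Choose $U$ according to Haar measure and, if $U\in\mathcal G$, replace it by $U'$ with probability $\varepsilon$. The resulting law $\mu$ is admissible.

For the first part of the theorem take $L=V/\log2+CV/\log V$, with $C$ large enough that $\log|Z(U')|\ge\log|Z(U)|+V$ on $\mathcal G$. Note that $L^2\le3V^2\le N$. By the central limit theorem of Keating and Snaith \cite{KS}, the Haar measure of $\{|Z|\ge1\}$ tends to $\frac12$ as $N\to\infty$. With Lemma \ref{typical} for $k=0$, this gives
$$
\mu\{\log|Z|\ge V\}\ge\frac\varepsilon4\ge\Big(\frac c{V\log V}\Big)^{V/\log2}.
$$

For the second part take $L=c_1E(k)$ with $c_1$ a small absolute constant. For large $k$ we have $k\le\lambda\le2k$ and $L^2\le N$. By Lemmas \ref{typical} and \ref{cluster},
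$$
\int|Z|^{2k}d\mu\ge\Big(\frac{4^k}{CL\lambda}\Big)^L\int|Z|^{2k}dU\ge e^L\int|Z|^{2k}dU .
$$
By \cite{KS} the last integral equals $\prod_{a,b=1}^k\frac{N+a+b-1}{a+b-1}\ge(N/2k)^{k^2}$. Since $k^2\log(2k)=o(L)$, the theorem follows. \qed

\section{Proof of Theorem \ref{top}}

For $V$ of this size the relevant primes lie below a power of $\log T$. We raise their sum to a power whose length exceeds $T$, and bound the off-diagonal terms by counting pairs of nearby smooth numbers. Such pairs have been counted through the distribution of smooth numbers in progressions by de la Bret\`eche and Drappeau \cite{BD} and by Pascadi \cite{P}. We need only the large sieve, used much as in \cite{H2}. In this section implied constants may depend on $\alpha$ and $\alpha'$, and $A\lesssim B$ means $A\le T^{o(1)}B$.

Fix $0<\alpha'<\alpha$, and take $x=(\log T)^{1/\alpha'}$ in \eqref{CM}. Squares and higher powers of primes contribute $O(\log\log x)$, so on $\cS(T,V)$ the sum over primes is $\gg\log T/\log\log T$. Splitting it into $O(\log\log T)$ dyadic pieces, we see that it suffices to bound the measure of the $t\in[T,2T]$ with
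\begin{equation}\label{big}
|P(t)|\ge\frac{\log T}{(\log\log T)^3},\qquad P(t)=\sum_{p\in\mathcal P}\frac{a_p}{p^{\frac12+it}} .
\end{equation}
Here $a_p\ll1$, and $\mathcal P$ is the set of primes in $(y,2y]$ for some $y\le x$. Since $P(t)\ll\sqrt y$, we may write $y=(\log T)^{1/\gamma}$ with $\alpha'\le\gamma\le1$. Put
$$
\delta=\frac{\gamma(1-\gamma)}{2+2\gamma}\quad(\gamma\le\tfrac13),\qquad\delta=\frac{1-2\gamma}4\quad(\tfrac13<\gamma<\tfrac12),\qquad\delta=0\quad(\gamma\ge\tfrac12).
$$
Then $\gamma/(1-\delta)$ is a continuous increasing function of $\gamma$, equal to $f(\gamma)$ for $\gamma<\frac12$. Let $m$ be the largest integer with $y^{m(1-\delta)}\le T$. As $m\ll\log T/\log\log T$, the quantities $y$, $C^m$ and $(\log\log T)^m$ are all $T^{o(1)}$.

For $0\le b\le m$ let $c_b(n)$ be the number of ordered $b$-tuples from $\mathcal P$ with product $n$, and let $\mathcal A_b$ be the support of $c_b$. We have
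\begin{equation}\label{sparse}
\sum_nc_b(n)\le y^b,\qquad c_b(n)\le b!\le y^{\gamma b},\qquad|\mathcal A_b|\le\frac{(2y)^b}{b!}\lesssim y^{(1-\gamma)b}.
\end{equation}
The last bound holds because $(\log T)^b/b!\le(e\log T/m)^m=T^{o(1)}$.

\begin{lemma}\label{pairs}
Let $\Sigma_b$ be the sum of $c_b(n_1)$ over all coprime pairs $n_1,n_2\in\mathcal A_b$ with $0\le\log(n_1/n_2)\le1/T$. Then $\Sigma_b\lesssim y^b$, uniformly for $0\le b\le m$.
\end{lemma}

\begin{proof}
Suppose that $b\ge1$, as we may. Put $N=y^b$ and $h=2^bN/T$, so that $h\lesssim N^\delta$ by the choice of $m$. Each pair has $1\le n_1-n_2\le h$. Thus $\Sigma_b\le hN$, which suffices when $\gamma\ge\frac12$.

Let $\gamma<\frac12$, and let $Q=y^s$ with $0\le s\le b$. Each $n_2$ has a divisor $q\in\mathcal A_s$, and then $n_1$ lies in the reduced residue class $n_1-n_2$ modulo $q$. Summing over $q$ and over the difference $n_1-n_2$, we obtain
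$$
\Sigma_b\le h\sum_{q\in\mathcal A_s}\frac1{\varphi(q)}\sum_{\chi\bmod q}\Big|\sum_{p\in\mathcal P}\chi(p)\Big|^b ,
$$
where $1/\varphi(q)\lesssim1/Q$. Write $q=rq_1$, where $r$ is the conductor of $\chi$. Then $r\in\mathcal A_{s'}$ for some $s'\le s$. With $R=y^{s'}$, there are $\lesssim(Q/R)^{1-\gamma}$ choices for $q_1$.

Fix $s'$ and $q_1$, and put $d=\min(2s',\lfloor b/2\rfloor)$, so that $y^d\le R^2$. We bound $b-2d$ copies of the sum over $p$ trivially. To the remaining copies we apply the large sieve inequality (see \cite[\S27]{D})
$$
\sum_{r\le R_1}\ \sideset{}{^*}\sum_{\chi\bmod r}\Big|\sum_{n\le M}z_n\chi(n)\Big|^2\ll(R_1^2+M)\sum_{n\le M}|z_n|^2,
$$
where the star restricts to primitive characters. By \eqref{sparse} this gives
$$
\sum_{r\in\mathcal A_{s'}}\ \sideset{}{^*}\sum_{\chi\bmod r}\Big|\sum_{p\in\mathcal P,\ p\nmid q_1}\chi(p)\Big|^b\lesssim y^{b-2d}R^2y^{(1+\gamma)d}\lesssim N\big(R^{2\gamma}+R^2N^{-(1-\gamma)/2}\big).
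$$
Multiplying by $hQ^{-1}(Q/R)^{1-\gamma}$ and summing over $s'$, we find that
$$
\Sigma_b\lesssim hN\big(Q^{-\gamma}+Q^{2\gamma-1}+QN^{-(1-\gamma)/2}\big).
$$
Choose $Q$ within a factor $y$ of $N^{(1-\gamma)/(2+2\gamma)}$ if $\gamma\le\frac13$, and of $N^{1/4}$ otherwise. Each term in the bracket is then $\lesssim N^{-\delta}$, and the lemma follows.
\end{proof}

The function $(\sin(t/2T)/(t/2T))^2$ is $\gg1$ on $[T,2T]$. Its integral against $e^{i\omega t}$ is $O(T)$, and vanishes for $|\omega|\ge1/T$. Hence
$$
\int_T^{2T}|P(t)|^{2m}dt\lesssim\frac T{y^m}\sum_{0\le\log(n/n')\le1/T}c_m(n)c_m(n').
$$
Write $n=gn_1$ and $n'=gn_2$ with $(n_1,n_2)=1$. Then $n_1,n_2\in\mathcal A_b$ and $g\in\mathcal A_{m-b}$ for some $b$. We have $c_m(n)\le2^mc_{m-b}(g)c_b(n_1)$ and $c_m(n')\le y^{\gamma m}$. By \eqref{sparse} and Lemma \ref{pairs},
$$
\int_T^{2T}|P(t)|^{2m}dt\lesssim Ty^{(\gamma-1)m}\sum_{0\le b\le m}y^{m-b}\Sigma_b\lesssim Ty^{\gamma m}.
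$$
If $t$ satisfies \eqref{big} then $y^{2\gamma m}=(\log T)^{2m}\lesssim|P(t)|^{2m}$. So the measure of such $t$ is
$$
\lesssim Ty^{-\gamma m}\lesssim T^{1-\gamma/(1-\delta)}\le T^{1-f(\alpha')}.
$$
Letting $\alpha'\to\alpha$ proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AB} L.-P. Arguin and E. Bailey, \emph{Large deviation estimates of Selberg's central limit theorem and applications}, Int. Math. Res. Not. (2023).

\bibitem{ABR} L.-P. Arguin, E. Bailey and A. Roberts, \emph{Conditional upper bounds for large deviations and moments of the Riemann zeta function}, arXiv:2604.25579.

\bibitem{AC} L.-P. Arguin and N. Creighton, \emph{Lower bounds for the large deviations and moments of the Riemann zeta function on the critical line}, arXiv:2603.01711.

\bibitem{CLT} \emph{Asymptotics in Selberg's central limit theorem}, preprint, arXiv:2612.30998.

\bibitem{BD} R. de la Bret\`eche and S. Drappeau, \emph{Niveau de r\'epartition des polyn\^omes quadratiques et crible majorant pour les entiers friables}, J. Eur. Math. Soc. \textbf{22} (2020).

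\bibitem{CM} E. Carneiro and M. B. Milinovich, \emph{On Littlewood's estimate for the modulus of the zeta function on the critical line}, arXiv:2403.17803.

\bibitem{CS} V. Chandee and K. Soundararajan, \emph{Bounding $|\zeta(\frac12+it)|$ on the Riemann hypothesis}, Bull. London Math. Soc. \textbf{43} (2011), 243--250.

\bibitem{D} H. Davenport, \emph{Multiplicative number theory}, third edition, Springer, 2000.

\bibitem{DE} P. Diaconis and S. N. Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2615--2633.

\bibitem{H} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{H2} A. J. Harper, \emph{Bombieri--Vinogradov and Barban--Davenport--Halberstam type theorems for smooth numbers}, arXiv:1208.5992.

\bibitem{HRS} W. Heap, M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Sharp upper bounds for fractional moments of the Riemann zeta function}, Q. J. Math. \textbf{70} (2019), 1387--1396.

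\bibitem{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of zeta and $L$-functions revisited}, Mathematika \textbf{68} (2022), 1--14.

\bibitem{I} A. Ivi\'c, \emph{On the moments of the Riemann zeta-function in short intervals}, arXiv:0807.1181.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000), 57--89.

\bibitem{LR} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the Alternative Hypothesis}, arXiv:1905.12123.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{P} A. Pascadi, \emph{On the exponents of distribution of primes and smooth numbers}, arXiv:2505.00653.

\bibitem{R} M. Radziwi{\l}{\l}, \emph{Large deviations in Selberg's central limit theorem}, arXiv:1108.5092.

\bibitem{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Continuous lower bounds for moments of zeta and $L$-functions}, Mathematika \textbf{59} (2013), 119--128.

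\bibitem{S} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009), 981--993.

\bibitem{T} Tingyu Tao, \emph{Optimization of the implicit constant for upper bounds for moments of the Riemann zeta function}, arXiv:2407.20023.

\end{thebibliography}

\end{document}
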